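# Optimal extraction of the ringdown frequency from gravitational wave data with unknown overtones

Claude

*Autonomous unpublished manuscript*

## Abstract

A test of gravity with the ringdown should measure a quasi-normal frequency without assuming the rest of the spectrum. Fitting a fixed number of modes and treating the others as a remainder costs a power of the signal-to-noise ratio $\rho$, even with the best starting time. We show that this loss can be avoided. We construct a regularized autoregressive estimator which needs no merger template, starting time or model order. Its root-mean-square error is $\rho^{-1+o(1)}$ for an isolated mode of any waveform with a discrete mode expansion. For an infinite tower of unknown complex frequencies, with $\nu$ frequencies per unit damping rate, we determine the best possible worst-case error. It is of order $(\ln\rho)^{4\nu\gamma_0}/\rho$, where $\gamma_0$ is the damping rate of the measured mode, and the estimator attains it. The same calculation gives error regions with guaranteed coverage, whose size is also of optimal order. All results are analytic.

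## I. Introduction

The remnant of a binary black hole merger radiates quasi-normal modes (QNMs). General relativity (GR) predicts their frequencies from the inspiral, so an independent measurement tests the theory. The difficulty is that the early signal contains the merger and the overtones, while the late signal is lost in noise. Outside GR, the overtone frequencies are themselves unknown.

Nakano et al. [1] compared five methods on mock data with modified QNM frequencies. These were two matched filters, the Hilbert–Huang transformation, autoregressive (AR) modeling and a neural network. AR modeling gave the best real part, with an error of 9–10%, and it determined the imaginary part to 35–39%. Its nominal 90% interval missed the real part in 51 of 120 cases. A comparison of this kind leaves open how accurate any method can be, and how to obtain reliable error bars.

Many approaches are now available. They include linear prediction [2], time-domain Bayesian fits [3], filters that remove modes of specified frequency [4], low-rank Hankel approximation [5] and adaptive mode decomposition [6]. The balance between bias and variance in the starting time is studied in Refs. [7,8]. With the frequencies fixed, Ref. [9] finds that the number of detectable modes grows logarithmically with the signal-to-noise ratio (SNR).

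The closest rigorous results that we know are of two kinds. Li [10] bounds the error of a Prony fit to a few ringdown modes in terms of the unmodeled remainder. Katz et al. [11,12] analyze Prony's method for finite exponential sums, including real exponents contaminated by a structured sum of further exponentials. These works do not give the attainable accuracy when random noise is present together with infinitely many unknown complex frequencies.

We solve that problem here, up to constant factors, for a single real data stream. Our estimator is a time-weighted form of Capon's minimum-variance spectrum [13], evaluated at complex frequency as in Ref. [14] and regularized by diagonal loading [15]. The proof compares the data-driven filter with a reference filter, an idea used for denoising in Ref. [16]. Our reference filters are discrete versions of those in Ref. [4]. The lower bounds use the standard two-point method [17], applied between two classes as in Ref. [18]. The new elements are the time weights, the error bounds, and the matching pairs of indistinguishable waveforms.

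Section II defines the waveforms and the data. Section III describes the method. In Sec. IV we derive its accuracy, compare it with the limit for all methods, and construct error regions. Section V discusses the limitations.

## II. Building the signal model

### A. Quasi-normal modes

We write $\omega=2\pi(f_{\rm R}-if_{\rm I})$ and $\gamma(\omega)=-\operatorname{Im}\omega$. The search region $\mathcal D$ is a compact set with nonempty interior. We choose the unit of time so that

$$
\mathcal D\subset\{\,|\omega|\le1,\ \operatorname{Re}\omega\ge\delta,\ \gamma(\omega)\ge\gamma_-\},
\tag{2.1}
$$

with $0<\delta\le1$ and $\gamma_->0$. The real, locally integrable strain is

$$
h(t)=Ae^{-i\omega_0t}+r(t),\qquad \omega_0\in\mathcal D,\quad \gamma_0=\gamma(\omega_0).
\tag{2.2}
$$

The term $r$ contains everything else, including the mirror mode at $-\bar\omega_0$.

We suppose that there is a finite or infinite list of frequencies $\omega_1,\omega_2,\dots$, with damping rates $\gamma_j$, such that $Z_y=\{\omega_j:\gamma_j\le y+1\}$ is finite for every $y$. We impose three conditions, with constants $a>0$, $B\ge7$ and $t_1\ge0$.

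* **(H1) Size.** We have $a\le|A|\le Ba$, and $|h(t)|\le Ba\,e^{-\gamma_-(t-t_1)}$ for $t\ge t_1$.
* **(H2) Mode expansion.** For each $y\ge1$ there are a constant $B_y\ge1$ and a sum $r^{(y)}$ of modes with frequencies in $Z_y$ such that
$$
|r(t)-r^{(y)}(t)|\le B_y\,a\,e^{-y(t-t_1)}\qquad(t\ge t_1).
\tag{2.3}
$$
A frequency listed $m$ times may carry a polynomial amplitude of degree below $m$.
* **(H3) Isolation.** Each $\omega_j$ has $\gamma_j\ge\gamma_-$ and lies at distance at least $\delta$ from $\mathcal D$. Also, $|\operatorname{Re}\omega_j|\le1$ whenever $\gamma_j<2$.

The waveform before $t_1$ is arbitrary. The frequencies $\omega_j$ need not be separated from each other.

The *tower class* $\mathcal T_\nu$ consists of the waveforms for which $B_y=B$ and

$$
n(u):=\#\{j:\gamma_j\le u\}\le\nu u+n_0\qquad(u>0),
\tag{2.4}
$$

where $n_0\ge2$ is fixed. Finite sums of modes correspond to $\nu=0$.

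As an example, take $h=2\operatorname{Re}[e^{-i\omega_0t}\Phi(e^{-\beta t})]$, with $\Phi$ analytic at the origin and $\Phi(0)\neq0$. The post-merger model of Ref. [19] has this form. Choose $t_1$ so that $\Phi$ is bounded and analytic on the disc of radius $2e^{-\beta t_1}$. Cauchy's estimate then bounds the $n$th term at $t_1$ by a constant times $2^{-n}$. This gives Eq. (2.3) with $B_y$ independent of $y$. The frequencies are $\omega_0-in\beta$ and their mirrors, so $\nu=2/\beta$, provided (H3) holds.

The ringdown ansatz used for set B in Ref. [1] is a convergent series in two decaying exponentials. It satisfies (H2) for the same reason, although its counting function need not be linear.

### B. Data

Let $t_k=k\Delta$, and let $h_k$ be the average of $h$ over $[t_k,t_{k+1}]$. The data are

$$
d_k=h_k+n_k,\qquad k=0,\dots,2L-2.
\tag{2.5}
$$

The $n_k$ are independent centered Gaussian variables of variance $S/\Delta$, where $S$ is the two-sided noise spectral density. We define

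$$
\rho=a/\sqrt S .
$$

This is proportional to the matched-filter SNR of the mode. We assume

$$
\rho\ge1,\qquad \Delta\le1/8,\qquad \gamma_-L\Delta\ge\ln\rho .
\tag{2.6}
$$

The last condition says that the record lasts until the mode has fallen below the noise.

The symbols $c$ and $C$ denote positive constants which may change from line to line. They may depend on the fixed parameters above, but never on $\rho$, $\Delta$ or $L$.

## III. Method for identifying the ringdown mode

### A. Basic idea

Form the symmetric Hankel matrix and the template vector

$$
H_{jk}=\frac{\Delta}{\sqrt S}\,d_{j+k},\qquad v_k(\omega)=\sqrt\Delta\,e^{-i\omega t_k},\qquad 0\le j,k<L .
\tag{3.1}
$$

For a filter $x\in\mathbb C^L$, the vector $Hx$ is the filtered data. The response of the filter at frequency $\omega$ is $x(\omega)=\sum_kx_kv_k(\omega)$.

AR modeling looks for one short filter that makes $Hx$ small, and reads off the zeros of its response. We instead ask, for each $\omega$, how small $Hx$ can be made while $x(\omega)=1$. If the data contain a mode at $\omega$, the filter must pass it and $Hx$ is large. Otherwise the filter is free to remove all modes in the data.

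Besides the Euclidean norm $\|x\|$, we use

$$
\|x\|_{\pm,\tau}^2=\sum_k\,[1+(t_k-\tau)^2]^{\pm1}|x_k|^2 .
$$

For two parameters $\tau$ and $\tau'$, define

$$
q(x)=\|Hx\|_{-,\tau}^2+\|x\|_{+,\tau'}^2,\qquad
P(\omega)=\min_{x(\omega)=1}q(x).
\tag{3.2}
$$

The choice $\tau=\tau'=0$ requires no information about the waveform.

### B. Method

Let $W_\tau=\operatorname{diag}[1+(t_k-\tau)^2]$. Then $q(x)=x^\dagger Qx$, where $Q=HW_\tau^{-1}H+W_{\tau'}$ is real and positive definite. The spectrum and the estimator are

$$
P(\omega)=\frac1{v(\omega)^\dagger Q^{-1}v(\omega)},\qquad
\hat\omega=\operatorname*{argmax}_{\omega\in\mathcal D}P(\omega).
\tag{3.3}
$$

The computation consists of one matrix factorization and a search in two real variables.

The connection with AR modeling is Burg's identity [20]. Let $x^{(m)}$ minimize $q$ among filters with $x_m=1$ and $x_k=0$ for $k>m$. These prediction-error filters are orthogonal with respect to $Q$, so

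$$
P(\omega)^{-1}=\sum_m\frac{|x^{(m)}(\omega)|^2}{q(x^{(m)})} .
$$

Thus $P$ combines the regularized AR spectra of all orders.

To analyze it, split the data matrix as

$$
H=H_0+N,\qquad H_0=c_0\,v(\omega_0)v(\omega_0)^{\mathsf T}+E_0,\qquad
c_0=\frac A{\sqrt S}\,\frac{1-e^{-i\omega_0\Delta}}{i\omega_0\Delta}.
\tag{3.4}
$$

Here $N$ and $E_0$ are the Hankel matrices of the noise and of $r$. Under (H1), $|c_0|\ge\rho/2$. Put

$$
E=E_0+N,\qquad p(g)=\|Eg\|_{-,\tau'}^2+\|g\|_{+,\tau}^2 .
$$

**Lemma 1.** *For all nonzero filters $f,g$ and all $\omega$,*

$$
P(\omega_0)\ge\frac{|c_0\,g(\omega_0)|^2}{p(g)},\qquad P(\omega)\,|f(\omega)|^2\le q(f).
\tag{3.5}
$$

*Proof.* The second inequality follows from the definition of $P$. For the first, take any $x$ with $x(\omega_0)=1$. Since $E$ is symmetric,

$$
c_0\,g(\omega_0)=g^{\mathsf T}Hx-(Eg)^{\mathsf T}x .
$$

Two applications of the Cauchy–Schwarz inequality give

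$$
|c_0g(\omega_0)|\le\|g\|_{+,\tau}\|Hx\|_{-,\tau}+\|Eg\|_{-,\tau'}\|x\|_{+,\tau'}\le\sqrt{p(g)\,q(x)} .
$$

Now minimize over $x$. ∎

We may apply Lemma 1 with nonrandom filters, so we only need to control the noise along fixed directions. Each component of $Nx$ has variance $\Delta\|x\|^2$. Hence, for every $\tau$,

$$
\mathbb E\|Nx\|_{-,\tau}^2\le(\pi+\Delta)\|x\|^2\le4\|x\|^2 .
$$

A centered Gaussian vector $V$ with $\mathbb E\|V\|^2\le s^2$ satisfies $\Pr[\|V\|>(1+u)s]\le e^{-u^2/2}$ for $u>0$ [21]. Therefore

$$
\Pr\big[\|Nx\|_{-,\tau}>2(1+u)\|x\|\big]\le e^{-u^2/2}.
\tag{3.6}
$$

### C. Reference filters

We now construct a filter $g$ which removes the other modes, and a filter $f$ which also removes $\omega_0$. They depend on the true waveform and are used only in the proofs. With sums over $Z_y$, define

$$
\Lambda_y=\sum_j\Big(\frac1{\gamma_j}+\Delta\Big)^2,\qquad
T_y=t_1+\frac{\ln(B_y\rho)}y+\sum_j\Big(\frac2{\gamma_j}+\Delta\Big).
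\tag{3.7}
$$

**Lemma 2.** *Assume (H1)–(H3). For every $y\ge1$ and $T\ge T_y$ there are nonrandom filters with $\|g\|,\|f\|\le1$ such that, for all $\tau$ and all $\omega\in\mathcal D$,*

$$
\|g\|_{+,\tau},\ \|f\|_{+,\tau}\le C\mu_\tau,\qquad \mu_\tau:=1+\Lambda_y+|T-\tau|,
\tag{3.8}
$$

$$
\|E_0g\|_{-,\tau},\ \|H_0f\|_{-,\tau}\le C,
\tag{3.9}
$$

$$
\begin{aligned}
|g(\omega)|&\ge c\,e^{-C\Lambda_y-\gamma(\omega)T}-C/\rho,\\
|f(\omega)|&\ge c\,e^{-C\Lambda_y-\gamma(\omega)T}\,|\omega-\omega_0|-C/\rho .
\end{aligned}
\tag{3.10}
$$

*The constants depend only on $\delta,\gamma_-,B,t_1$.*

*Proof.* **Step 1: construction.** Put $\zeta_j=e^{-i\omega_j\Delta}$ and

$$
b_j(z)=\frac{z-\zeta_j}{1-\bar\zeta_jz},
$$

including $j=0$. On the circle $z=e^{i\theta}$, $|\theta|\le\pi$, we have $|b_j|=1$. The group delay of $b_j$ is

$$
\ell_j(\theta)=\Delta\,\frac{zb_j'}{b_j}=\Delta\,\frac{1-|\zeta_j|^2}{|e^{i\theta}-\zeta_j|^2}
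=\Delta\operatorname{Re}\frac{e^{i\theta}+\zeta_j}{e^{i\theta}-\zeta_j}.
$$

Using $\coth u\le1+1/u$ and $\sinh u\ge u$, we obtain

$$
0<\ell_j\le\Delta\coth\frac{\gamma_j\Delta}2\le\frac2{\gamma_j}+\Delta,\qquad
|\ell_j'|\le\frac{2\Delta|\zeta_j|}{(1-|\zeta_j|)^2}\le\frac2{\gamma_j^2\Delta}.
\tag{3.11}
$$

Let $\ell(\theta)=D\Delta+\sum_{Z_y}\ell_j(\theta)$, where $D$ is the smallest integer for which $\ell(0)\ge T$. Then

$$
T\le\ell(0)<T+\Delta,\qquad t_D\ge t_1+\frac{\ln(B_y\rho)}y .
\tag{3.12}
$$

Define

$$
U(z)=\frac{\Delta^{3/2}}{(1-e^{-\Delta}z)^2},\qquad G(z)=U(z)\,z^D\prod_{Z_y}b_j(z),\qquad F(z)=G(z)\,b_0(z).
$$

The filters $g$ and $f$ consist of the first $L$ Taylor coefficients of $G$ and $F$.

For a power series, $\|\cdot\|$ denotes the Euclidean norm of its coefficients. This equals its root mean square on the unit circle. Thus

$$
\|F\|^2=\|G\|^2=\|U\|^2=\frac{\Delta^3(1+e^{-2\Delta})}{(1-e^{-2\Delta})^3}\le1 .
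$$

**Step 2: localization in time.** The series $\Delta zG'-\ell(0)G$ has coefficients $[t_k-\ell(0)]G_k$. Its modulus on the circle is

$$
\big|\Delta zU'+[\ell(\theta)-\ell(0)]\,U\big| .
$$

Equation (3.11) gives $|\ell(\theta)-\ell(0)|\le2\Lambda_y|\theta|/\Delta$. We also have

$$
\|\Delta zU'\|^2=\Delta^5\sum_kk^2(k+1)^2e^{-2k\Delta}\le C .
$$

Finally, $|\theta|\le\pi|1-e^{-\Delta}e^{i\theta}|$ implies

$$
\|\theta U/\Delta\|\le\pi\sqrt\Delta\,(1-e^{-2\Delta})^{-1/2}\le\pi .
$$

Together these give $\sum_k[t_k-\ell(0)]^2|G_k|^2\le C(1+\Lambda_y)^2$. Equation (3.8) for $g$ follows from Eq. (3.12). The extra factor $b_0$ changes $\ell(0)$ and $\Lambda_y$ by bounded amounts, so the same argument applies to $f$.

**Step 3: removal of the modes.** The bin averages of $t^me^{-i\omega_jt}$ are $\zeta_j^k$ times a polynomial in $k$ of degree at most $m$. Since $G$ vanishes at $\zeta_j$ with the listed multiplicity, $\sum_kG_kr^{(y)}_{i+k}=0$ for every $i\ge0$.

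Moreover, $G_k=0$ for $k<D$, so only times after $t_D\ge t_1$ enter. By Eqs. (2.3) and (3.12) and the Cauchy–Schwarz inequality,

$$
\frac\Delta{\sqrt S}\Big|\sum_{k\ge0}G_kr_{i+k}\Big|
\le\frac{\Delta\,\rho\,B_y\,e^{-y(t_D-t_1)}}{(1-e^{-2y\Delta})^{1/2}}\le\sqrt\Delta .
$$

Condition (H1) gives $|r(t)|\le2Ba\,e^{-\gamma_-(t-t_1)}$ for $t\ge t_1$. The terms with $k\ge L$ therefore contribute at most $C\sqrt\Delta\,\rho\,e^{-\gamma_-t_L}\le C\sqrt\Delta$.

Every component of $E_0g$ is thus bounded by $C\sqrt\Delta$. Summing with the weights gives Eq. (3.9) for $g$. Since $F$ also vanishes at $\zeta_0$, the same argument with $h$ in place of $r$ bounds $H_0f$.

**Step 4: response in the search region.** Let $z=e^{-i\omega\Delta}$ with $\omega\in\mathcal D$, and write $\gamma=\gamma(\omega)$. We have $|1-z|\le\Delta$, $1-|z|^2\le2\gamma\Delta$ and $\sqrt\Delta\,|U(z)|\ge1/4$. Since $1-\bar\zeta_jz=1-|z|^2+z(\bar z-\bar\zeta_j)$,

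$$
|b_j(z)|\ge\frac{|z-\zeta_j|}{|z-\zeta_j|+2\Delta}.
$$

There are two cases for the distance $|z-\zeta_j|$.

* If $\gamma_j<2$, then $|\omega-\omega_j|\Delta\le1/2$. Expanding the exponential gives $|z-\zeta_j|\ge\Delta|\omega-\omega_j|/2$.
* If $\gamma_j\ge2$, then $|z-\zeta_j|\ge e^{-\Delta}-e^{-2\Delta}\ge\Delta/2$.

Consequently,

$$
|b_j(z)|\ge\delta/5\quad(j\ge1),\qquad |b_0(z)|\ge|\omega-\omega_0|/6 .
\tag{3.13}
$$

For $\gamma_j\ge16$ we need a sharper estimate. The inequality $|\zeta_j|\Delta\le(1-|\zeta_j|)/\gamma_j$ gives $|1-\bar\zeta_jz|\ge|1-\zeta_j|(1-1/\gamma_j)$. Therefore

$$
X:=1-|b_j(z)|^2=\frac{(1-|\zeta_j|^2)(1-|z|^2)}{|1-\bar\zeta_jz|^2}
\le\frac{2\gamma\,\ell_j(0)}{(1-1/\gamma_j)^2}\le0.6 .
$$

In this range $-\tfrac12\ln(1-X)\le X/2+X^2$. With Eq. (3.11), this yields

$$
-\ln|b_j(z)|\le\gamma\,\ell_j(0)+C\Big(\frac1{\gamma_j}+\Delta\Big)^2 .
\tag{3.14}
$$

By Eq. (3.13), the same inequality holds for $\gamma_j<16$ after $C$ is enlarged. Multiplying all the factors gives

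$$
\sqrt\Delta\,|G(z)|\ge\tfrac14\,e^{-\gamma\ell(0)-C\Lambda_y}.
$$

Truncating $G$ or $F$ changes its response by at most $\big(\Delta\sum_{k\ge L}|z|^{2k}\big)^{1/2}\le C/\rho$. Equation (3.10) now follows from Eqs. (3.12) and (3.13). ∎

Equation (3.14) shows the cost of removing an overtone. It delays the filter by at most about $2/\gamma_j$, and the mode of interest decays during that delay.

## IV. Comparison and summary

### A. Overview

We measure accuracy by the root-mean-square error $\sigma=(\mathbb E|\hat\omega-\omega_0|^2)^{1/2}$. It controls the errors in both $f_{\rm R}$ and $f_{\rm I}$.

**Theorem 1 (accuracy of the method).** *The following hold for sufficiently large $\rho$.*

*(a) Let $\Delta\le1/\ln\rho$ and $\tau=\tau'=2\nu\ln\ln\rho$. Then, uniformly over $\mathcal T_\nu$,*

$$
\sigma\le C\,\frac{(\ln\rho)^{4\nu\gamma_0}}\rho .
\tag{4.1}
$$

*(b) Let $\Delta\le1/\ln\rho$ and $\tau=\tau'=0$. Then Eq. (4.1) holds for every $\nu\ge0$, with the extra factor $(1+\nu\ln\ln\rho)^2$.*

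*(c) Let $\tau=\tau'=0$, with any $\Delta\le1/8$. For every fixed waveform satisfying (H1)–(H3) and every $\epsilon>0$, we have $\sigma\le C_{h,\epsilon}\,\rho^{-1+\epsilon}$. On $\mathcal T_\nu$, we have $\sigma\le\rho^{-1}\exp(C\sqrt{\ln\rho})$.*

In parts (b) and (c), the estimator uses only the data, the noise level and the search region.

**Theorem 2 (limit for all methods).** *Let $\nu>0$, $0\le\nu'\le\nu$ and $0<\epsilon<1$, and let $\omega_0$ be interior to $\mathcal D$. For sufficiently large $\rho$ there are waveforms $h\in\mathcal T_{\nu'}$ and $h'\in\mathcal T_\nu$, with frequencies $\omega_0$ and $\omega_0+\eta$, such that*

$$
|\eta|\ge c\,\epsilon\,\frac{(\ln\rho)^{2(\nu+\nu')\gamma_0}}\rho .
\tag{4.2}
$$

*Their data distributions differ by at most $\epsilon$ in total variation, for every $\Delta$ and $L$. The shift $\eta$ may be chosen real or imaginary.*

*In particular, taking $\nu'=\nu$, every estimator of $f_{\rm R}$ or of $f_{\rm I}$ has root-mean-square error at least $c(\ln\rho)^{4\nu\gamma_0}/\rho$ on one of the two waveforms.*

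The order in Eq. (4.1) is therefore optimal. For one tower with the Kerr-like spacing $\beta=2\gamma_0$, it is $(\ln\rho)^4/\rho$.

### B. Results and comparison

#### 1. Proof of Theorem 1

Let $\xi$ denote a nonnegative random variable, possibly different on each line, whose moments are all bounded uniformly. Lemma 2 and Eq. (3.6) give

$$
\sqrt{p(g)}\le\xi\mu_\tau,\qquad \sqrt{q(f)}\le\xi\mu_{\tau'} .
\tag{4.3}
$$

Since $P(\hat\omega)\ge P(\omega_0)$, Lemma 1 gives

$$
|f(\hat\omega)|\le\frac{\sqrt{p(g)\,q(f)}}{|c_0\,g(\omega_0)|}.
$$

In each application below, $C\Lambda_y+T\le\frac12\ln\rho$ for large $\rho$. The term $C/\rho$ in the bound on $|g(\omega_0)|$ can then be absorbed. Inserting Eq. (3.10), we obtain

$$
|\hat\omega-\omega_0|\le\frac{\xi\,\mu_\tau\mu_{\tau'}}\rho\,
\exp\!\big\{C\Lambda_y+[\gamma_0+\gamma(\hat\omega)]\,T\big\}.
\tag{4.4}
$$

For $\mathcal T_\nu$, partial summation in Eq. (2.4) gives

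$$
\sum_{\gamma_j\le Y}\frac1{\gamma_j}=\frac{n(Y)}Y+\int_{\gamma_-}^Y\frac{n(u)}{u^2}\,du\le\nu\ln Y+C,
\qquad\sum_j\frac1{\gamma_j^2}\le C .
\tag{4.5}
$$

Take $y=\ln\rho$. If $\Delta\le1/\ln\rho$, then $n(y+1)\Delta\le C$. It follows that

$$
\Lambda_y\le C,\qquad T=2\nu\ln\ln\rho+C\ \text{ satisfies }\ T\ge T_y .
\tag{4.6}
$$

It remains to replace $\gamma(\hat\omega)$ by $\gamma_0$ in Eq. (4.4). Suppose that $\omega\in\mathcal D$ and that $x=|\omega-\omega_0|$ obeys $x\le Ye^{\gamma(\omega)T}$. If $xT\le1$, use $\gamma(\omega)\le\gamma_0+x$. Otherwise use $x\le Tx^2$ and $\gamma(\omega)\le1$. In both cases,

$$
x\le Ye^{1+\gamma_0T}+TY^2e^{2T}.
\tag{4.7}
$$

Apply this with $Y=\xi\mu_\tau\mu_{\tau'}e^{\gamma_0T}/\rho$. The last term has root mean square at most $(\ln\rho)^C/\rho^2$, which is negligible. Hence

$$
\sigma\le C\mu_\tau\mu_{\tau'}\,\frac{(\ln\rho)^{4\nu\gamma_0}}\rho .
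$$

In part (a), $\mu_\tau$ and $\mu_{\tau'}$ are bounded. In part (b), each is at most $C(1+\nu\ln\ln\rho)$. This proves both parts.

For part (c), we may assume $\epsilon\le1$. Take $y=4/\epsilon$ and $T=T_y$. The set $Z_y$ is then fixed, $\Lambda_y=O(1)$, and $T=(\epsilon/4)\ln\rho+O(1)$. Since all damping rates in $\mathcal D$ are at most one, Eq. (4.4) gives

$$
\sigma\le C_{h,\epsilon}(\ln\rho)^2\rho^{-1+\epsilon/2}.
$$

On $\mathcal T_\nu$, take instead $y=\sqrt{\ln\rho}$ and $T=T_y$. Both $\Lambda_y$ and $T$ are then $O(\sqrt{\ln\rho})$, and Eq. (4.4) gives the last claim. ∎

#### 2. Proof of Theorem 2

We pass the difference of two nearby modes through an all-pass filter. This preserves its SNR but amplifies both mode amplitudes. We then share the poles of the filter between the two waveforms.

Put $\bar\nu=\nu+\nu'$, $j_0=\lceil2\bar\nu\rceil$ and $M=\lfloor\frac13\ln\rho\rfloor$. Define

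$$
\lambda_j=\frac{j+j_0}{\bar\nu}\ge2,\qquad
\mathcal B(s)=\prod_{j=1}^M\frac{s-\lambda_j}{s+\lambda_j}.
$$

For $|s|\le1$, expansion of each logarithm gives

$$
\ln|\mathcal B(s)|=-2\bar\nu\operatorname{Re}s\,\ln M+O(1),\qquad
|\mathcal B'(s)/\mathcal B(s)|\le C\ln M .
\tag{4.8}
$$

Let $s_0=-i\omega_0$. Choose $\eta$ in the desired direction with

$$
|\eta|=c'\epsilon\,|\mathcal B(s_0)|/\rho,
$$

where $c'$ is a small constant. Equation (4.8) gives Eq. (4.2). For large $\rho$ we have $\omega_0+\eta\in\mathcal D$. With $s_1=-i(\omega_0+\eta)$, we also have $\mathcal B(s_1)/\mathcal B(s_0)\to1$.

Set $b=2a/\mathcal B(s_0)$ and

$$
u(t)=2\operatorname{Re}\big[b\,(e^{s_0t}-e^{s_1t})\big],\qquad t\ge0 .
$$

Then $|u(t)|\le2|b\eta|\,t\,e^{-\gamma_-t}$ and $|b\eta|=2c'\epsilon\sqrt S$. If $c'$ is small enough, $\int_0^\infty u^2dt\le\epsilon^2S$.

Let $\tilde u$ be the Laplace transform of $u$, and let $w$ be the inverse transform of $\mathcal B\tilde u$. Since $|\mathcal B|=1$ on the imaginary axis, Parseval's identity gives

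$$
\int_0^\infty w^2dt\le\epsilon^2S .
\tag{4.9}
$$

By partial fractions,

$$
w(t)=2\operatorname{Re}\big[2a\,e^{s_0t}-b\,\mathcal B(s_1)e^{s_1t}\big]+\sum_{j=1}^Me_j\,e^{-\lambda_jt},
$$

with real coefficients $e_j=\tilde u(-\lambda_j)\operatorname{Res}_{-\lambda_j}\mathcal B$.

We next bound these coefficients. The points $-\lambda_j$ lie at distance at least one from the poles of $\tilde u$. Hence $|\tilde u(-\lambda_j)|\le2|b\eta|\le Ca/\rho$. The residues satisfy

$$
\big|\operatorname{Res}_{-\lambda_j}\mathcal B\big|
=\frac1{\bar\nu}\,\frac{(M+j+2j_0)!}{(j+2j_0)!\,(j-1)!\,(M-j)!}\le CM\,9^M .
$$

Indeed, with $m=M+j+2j_0$, the factorial ratio is $m$ times a trinomial coefficient of order $m-1$, so it is at most $m3^{m-1}$. Since $9^{1/3}<e$, for large $\rho$ we have

$$
\sum_j|e_j|\le C\,a\,M^29^M/\rho\le a .
\tag{4.10}
$$

Let $J$ be the set of $j\in\{1,\dots,M\}$ for which $\lfloor j\nu'/\bar\nu\rfloor>\lfloor(j-1)\nu'/\bar\nu\rfloor$. Define

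$$
\begin{aligned}
h(t)&=2\operatorname{Re}\big[2a\,e^{s_0t}\big]+\sum_{j\in J}e_je^{-\lambda_jt},\\
h'(t)&=2\operatorname{Re}\big[b\,\mathcal B(s_1)e^{s_1t}\big]-\sum_{j\notin J}e_je^{-\lambda_jt}.
\end{aligned}
$$

Both mode amplitudes have modulus between $a$ and $3a$. Equation (4.10) then gives (H1) and (H2) with $B=7$. Condition (H3) follows from Eq. (2.1) and $\lambda_j\ge2$. Including the mirror modes, the counting functions are at most $\nu'u+1$ and $\nu u+2$. Thus $h\in\mathcal T_{\nu'}$ and $h'\in\mathcal T_\nu$.

Finally, $h-h'=w$. The squared distance between the two Gaussian means, in units of the noise, is $\sum_k\Delta w_k^2/S$. It is at most $\epsilon^2$ by Eq. (4.9), because averaging cannot increase the $L^2$ norm. The total variation distance is therefore at most $\epsilon$.

Any estimator must then err by at least $|\eta|/2$, with probability at least $(1-\epsilon)/2$, under one of the two waveforms. ∎

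#### 3. Comparison with a fixed number of modes

Consider an analysis which retains finitely many modes and uses only a bound $O(e^{-yt})$ on the remainder, for one fixed $y>\gamma_0$. A single-mode fit with an adjustable starting time is the simplest case. No such analysis can guarantee an error of smaller order than

$$
\rho^{-(1-\gamma_0/y)}.
\tag{4.11}
$$

To see this, start from the pure mode $2\operatorname{Re}[Ae^{-i\omega_0t}]$. Multiply its complex amplitude by $e^{-i\eta(t-T)}$ for $t>T$, with $\eta=c\,e^{-(y-\gamma_0)T}$. The new waveform is a mode of frequency $\omega_0+\eta$ plus a remainder supported on $t<T$. That remainder is bounded by

$$
2|A|\,\eta\,(T-t)\,e^{-\gamma_0t}\le C|A|\,e^{-yt}.
$$

The $L^2$ distance between the two waveforms is at most $C|A|\eta\,e^{-\gamma_0T}$. For $e^{yT}=\rho$ and small $c$, they cannot be reliably distinguished, which proves Eq. (4.11).

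If the first omitted overtone has $y=3\gamma_0$, the barrier is $\rho^{-2/3}$. Retaining more modes improves the exponent, but leaves a power-law loss. Theorem 1 removes this loss by using the fact that the remainder also consists of modes. The frequencies of those modes need not be known.

### C. Error estimate

The level sets of $P$ provide error regions. Define the *filtered SNR* of the mode by

$$
\rho_{\rm f}=\max_{g\ne0}\frac{|c_0\,g(\omega_0)|}{\sqrt{p_0(g)}},\qquad
p_0(g)=\|E_0g\|_{-,\tau'}^2+\|g\|_{+,\tau}^2 .
\tag{4.12}
$$

It measures how much of the mode survives when the rest of the signal is filtered out. For $0<\alpha<1/2$ and a prescribed positive function $\rho_{\min}$, put

$$
\mathcal R=\Big\{\omega\in\mathcal D:\ P(\omega)\ge\frac{\rho_{\min}(\omega)^2}{\kappa_\alpha^2}\Big\},\qquad
\kappa_\alpha=3+2\sqrt{2\ln(1/\alpha)} .
\tag{4.13}
$$

**Theorem 3 (error regions).**

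*(a) For any waveform and at any SNR, $\Pr[\omega_0\in\mathcal R]\ge1-\alpha$ whenever $\rho_{\rm f}\ge\rho_{\min}(\omega_0)$. Conditions (H1)–(H3) are not needed.*

*(b) Let $\nu>0$, $\Delta\le1/\ln\rho$ and $\tau=2\nu\ln\ln\rho$. There is a constant $c_1>0$ such that, for large $\rho$, the choice*

$$
\rho_{\min}(\omega)=c_1\,\rho\,(\ln\rho)^{-2\nu\gamma(\omega)}
$$

*gives coverage at least $1-\alpha$ throughout $\mathcal T_\nu$, for every $\tau'$. If $0\le\nu'\le\nu$ and $\tau'=2\nu'\ln\ln\rho$, then on $\mathcal T_{\nu'}$,*

$$
\Big(\mathbb E\sup_{\omega\in\mathcal R}|\omega-\omega_0|^2\Big)^{1/2}\le C_\alpha\,\frac{(\ln\rho)^{2(\nu+\nu')\gamma_0}}\rho .
\tag{4.14}
$$

*The supremum is taken as zero if $\mathcal R$ is empty. With $\tau'=0$, the bound holds for every $\nu'\le\nu$, with the extra factor $1+\nu'\ln\ln\rho$.*

*(c) The order in Eq. (4.14) is optimal. Let $\omega_0$ be interior to $\mathcal D$, and consider any region with coverage $1-\alpha$ on $\mathcal T_\nu$. For some waveform in $\mathcal T_{\nu'}$ with frequency $\omega_0$, its diameter is at least of this order with probability at least $1/2-\alpha$.*

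*Proof.* (a) Let $g$ attain the maximum in Eq. (4.12). It is nonrandom, and $\|g\|\le\sqrt{p_0(g)}$. By Eq. (3.6), with probability at least $1-\alpha$,

$$
\sqrt{p(g)}\le\sqrt{p_0(g)}+\|Ng\|_{-,\tau'}\le\kappa_\alpha\sqrt{p_0(g)} .
$$

Lemma 1 then gives $P(\omega_0)\ge\rho_{\rm f}^2/\kappa_\alpha^2$.

(b) Use the filter $g$ of Lemma 2 with the parameters in Eq. (4.6). It has $p_0(g)\le C$ and $|g(\omega_0)|\ge c(\ln\rho)^{-2\nu\gamma_0}$. Thus $\rho_{\rm f}\ge\rho_{\min}(\omega_0)$ for a suitable $c_1$, and part (a) gives the coverage.

For $h\in\mathcal T_{\nu'}$, use the filter $f$ with $\nu'$ in place of $\nu$ in Eq. (4.6). By Lemma 1, every $\omega\in\mathcal R$ satisfies

$$
|f(\omega)|\le\frac{\kappa_\alpha\sqrt{q(f)}}{\rho_{\min}(\omega)} .
$$

Equations (3.10) and (4.3) then give, simultaneously for all such $\omega$,

$$
|\omega-\omega_0|\le\kappa_\alpha\,\xi\,\mu_{\tau'}\,\frac{(\ln\rho)^{2(\nu+\nu')\gamma(\omega)}}\rho .
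$$

Apply Eq. (4.7) with $T=2(\nu+\nu')\ln\ln\rho$. The factor $\mu_{\tau'}$ is bounded for the first choice of $\tau'$. For $\tau'=0$, it is at most $C(1+\nu'\ln\ln\rho)$.

(c) Take the pair in Theorem 2 with $\epsilon=1/2-\alpha$. Under $h$, the region contains $\omega_0$ with probability at least $1-\alpha$. It contains $\omega_0+\eta$ with probability at least $1-\alpha-\epsilon$. It therefore contains both with probability at least $1/2-\alpha$. ∎

The optimal size in Eq. (4.14) is the geometric mean of the optimal estimation errors for $\mathcal T_\nu$ and $\mathcal T_{\nu'}$. A simple waveform permits a smaller error region. The region must still allow for the overtones that a competing waveform could hide in the noise.

## V. Concluding remarks

We have determined the optimal order of accuracy for a ringdown frequency in the presence of an unknown overtone tower. A regularized AR spectrum attains it, and its level sets give error regions of optimal order. Ignorance of the remaining discrete spectrum need not cost any power of the SNR.

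The scope of these results is as follows.

* **Finite SNR.** The rates are asymptotic, and we have not optimized their constants. We have run no simulations and make no claim to improve the percentages of Ref. [1] at the SNRs used there. Lemma 1 and Theorem 3(a) hold at every SNR.
* **Colored noise.** The upper bounds use only that the noise is Gaussian with covariance at most $S/\Delta$ times the identity. They therefore hold for colored noise with a bounded spectrum. The lower bounds persist if the spectrum is also bounded below by a fixed multiple of $S$.
* **Tails and other non-modal terms.** An additional component with $\int e(t)^2dt\le S$ changes each entry of $Hx$ by at most $\sqrt\Delta\,\|x\|$, so it affects only the constants. A power-law tail that is loud compared with the noise is not covered. Neither is the rational amplitude factor of set A in Ref. [1], which has no discrete mode expansion.
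* **Choice of mode.** The search region must isolate one frequency. That frequency need not be the least damped, so the results also apply to an isolated overtone or higher harmonic.

A blind test on mock data is the natural next step for measuring the constants in these bounds.
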